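# Non-normal torsion theories exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosický and Tholen call a factorization system a *torsion theory* if both of its classes have the 3-for-2 property. They prove that, when a category and its dual are homological, the *normal* torsion theories correspond bijectively to the standard ones. We classify all torsion theories, normal or not, in every category with finite products and coproducts in which each morphism is an epimorphism followed by a monomorphism. For such pointed categories, the bijection then follows from the short five lemma alone. We use the classification to answer the question of Cassidy, Hébert and Kelly whether a non-normal torsion theory exists. There are examples in additive categories and in a semi-abelian variety generated by an eight-element algebra, and the failure of normality can have any ordinal length.

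## 1. Introduction

### Definitions

We follow [RT]. A **torsion theory** on a category $\mathcal C$ is an orthogonal factorization system $(\mathcal E,\mathcal M)$ in which both classes have the 3-for-2 property. If $\mathcal C$ has an initial object $0$ and a terminal object $1$, it determines full subcategories
$$\mathcal T=\{X : (0\to X)\in\mathcal E\},\qquad \mathcal F=\{X : (X\to 1)\in\mathcal M\}.$$
Factoring $0\to X$ and $X\to 1$ gives a coreflection into $\mathcal T$ and a reflection into $\mathcal F$:
$$SX\xrightarrow{\ \sigma_X\ }X\xrightarrow{\ \rho_X\ }RX. \tag{1}$$

Now let $\mathcal C$ be pointed. A sequence $A\to X\to B$ is *short exact* if the first map is a kernel of the second and the second is a cokernel of the first. A **standard torsion theory** is a pair $(\mathcal T,\mathcal F)$ of full replete subcategories such that all morphisms from $\mathcal T$ to $\mathcal F$ are zero, and every $X$ lies in a short exact sequence $T\to X\to F$ with $T\in\mathcal T$ and $F\in\mathcal F$.

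A torsion theory is **normal** if (1) is short exact for every $X$. When kernels and cokernels exist, put $KX=\ker\rho_X$ and $QX=\operatorname{coker}\sigma_X$. If $KX\in\mathcal T$, then $KX\to X$ is a coreflection. Normality is therefore equivalent to the following two conditions together, which is how it appears in [RT, 4.8–4.11]:

* **(N0)** every $\rho_X$ is a normal epimorphism and every $\sigma_X$ is a normal monomorphism;
* **(N1)** $KX\in\mathcal T$ for every $X$.

Sometimes (N1) alone is taken as the definition. The examples of Theorem D below violate (N1), so they are non-normal in either sense.

### Previous results

The subject goes back to Cassidy, Hébert and Kelly [CHK]. The main comparison theorem is the following. Recall that *homological* means pointed, regular and protomodular [BB].

**Theorem** (Rosický–Tholen [RT, 5.2 and 5.3(1)]). *In a homological category, every standard torsion theory determines a normal torsion theory. Normal and standard torsion theories correspond bijectively if $\mathcal C^{\mathrm{op}}$ is also homological, or more generally if every morphism is a morphism with zero cokernel followed by a normal monomorphism.*

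With (N0) included in the definition of normality, the first sentence already yields the bijection in every homological category. The proof uses pullback stability of normal epimorphisms, through [JT]. It produces *simple* systems, in which $f:A\to B$ is factored through $RA\times_{RB}B$.

Analogues for stable $\infty$-categories, triangulated categories and derivators were proved in [FL, LV]; they concern normal torsion theories. The theorem is applied to model structures in [GYZ]. A different factorization system, whose left class consists of normal epimorphisms, is associated with suitable standard torsion theories in [EG, MM].

Remark 4.11(1) of [RT] records the following problem of [CHK] as unsolved, and I know of no later solution:

> *Is there a non-normal torsion theory?*

### New results

Consider the following self-dual hypothesis.

* **(H)** $\mathcal C$ has finite products and finite coproducts, and every morphism is an epimorphism followed by a monomorphism.

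No uniqueness, functoriality or stability of these factorizations is required. Every quasivariety satisfies (H), as does every regular category with finite coproducts.

Let $\mathcal T$ be a full replete coreflective subcategory with coreflector $S$, and $\mathcal F$ a full replete reflective subcategory with reflector $R$. Call $(\mathcal T,\mathcal F)$ a **conservative pair** if

* **(P1)** there is exactly one morphism $T\to F$ for all $T\in\mathcal T$ and $F\in\mathcal F$;
* **(P2)** every morphism inverted by both $R$ and $S$ is an isomorphism.

**Theorem A.** *Let $\mathcal C$ satisfy (H); it need not be pointed. Then $(\mathcal E,\mathcal M)\mapsto(\mathcal T,\mathcal F)$ is a bijection from all torsion theories on $\mathcal C$ to the conservative pairs. Its inverse is given by $\mathcal E=R^{-1}(\mathrm{Iso})$ and $\mathcal M=S^{-1}(\mathrm{Iso})$.*

The *short five lemma* is the statement that a morphism of short exact sequences is invertible whenever its two outer components are.

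**Theorem B.** *Let $\mathcal C$ be pointed and satisfy (H). A standard torsion theory comes from a torsion theory if and only if the short five lemma holds for morphisms between its sequences $T\to X\to F$. That torsion theory is then unique and normal. In particular, if $\mathcal C$ satisfies the short five lemma, normal and standard torsion theories correspond bijectively.*

If $\mathcal C$ and $\mathcal C^{\mathrm{op}}$ are homological, then (H) and the short five lemma hold. Theorem B requires neither regularity nor protomodularity, on either side, and it also covers systems that are not simple (Example 3.1).

The next result shows that the word "normal" can be deleted from the bijection stated by Rosický and Tholen. Consider two conditions:

* **(a)** normal monomorphisms are closed under composition;
* **(b)** normal epimorphisms are stable under pullback along normal monomorphisms.

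**Theorem C.** *Let $\mathcal C$ be pointed, with kernels and with cokernels of normal monomorphisms, and assume (b).*

1. *A torsion theory is normal if and only if every $\sigma_X$ is a normal monomorphism.*
2. *If (a) also holds, every torsion theory is normal.*

To measure the failure of normality in a complete and cocomplete pointed category, put
$$K^0X=X,\qquad K^{\alpha+1}X=K(K^\alpha X),\qquad K^\alpha X=\bigcap_{\beta<\alpha}K^\beta X\quad(\alpha\text{ a limit}).$$
The **length** of a torsion theory is the least ordinal $\alpha$, if there is one, such that $K^\alpha X\in\mathcal T$ for all $X$. The **colength** is defined dually, using $Q$ and $\mathcal F$. Thus (N1) says that the length is at most $1$.

**Theorem D.** *Non-normal torsion theories exist. For every ordinal $\lambda\ge2$ there is a torsion theory of length exactly $\lambda$ on each of the following categories.*

1. *A locally finitely presentable additive category $\mathcal D_\lambda$ with both (normal epi, mono) and (epi, normal mono) factorizations. This torsion theory satisfies (N0) and has colength $2$.*
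2. *An additive many-sorted quasivariety $\mathcal C_\lambda$, which is in particular homological. Here the colength is $1$.*
3. *A one-sorted finitary variety $\mathcal V_\lambda$ of $\Omega$-groups, which is in particular semi-abelian in the sense of [JMT]. The variety $\mathcal V_2$ has finitely many operations and is generated by an algebra with eight elements.*

The category $\mathcal D_\lambda$ satisfies (a), while $\mathcal C_\lambda$ and $\mathcal V_\lambda$ satisfy (b). So neither hypothesis of Theorem C(2) can be dropped, even for additive categories. By Theorem C(1), no non-normal torsion theory on a homological category satisfies (N0). Corollary 4.4 determines all ordinal pairs (length, colength) of nontrivial torsion theories.

## 2. Proof of Theorem A

The easy direction is known (see [RT, §§3–4]). We include it for completeness.

**Lemma 2.1.** *Let $(\mathcal E,\mathcal M)$ be a torsion theory on a category with initial and terminal objects. Then $\mathcal E=R^{-1}(\mathrm{Iso})$, $\mathcal M=S^{-1}(\mathrm{Iso})$, and $(\mathcal T,\mathcal F)$ is a conservative pair.*

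*Proof.* Every morphism between objects of $\mathcal F$ lies in $\mathcal M$, and every $\rho_X$ lies in $\mathcal E$. By naturality of $\rho$ and 3-for-2, we have $f\in\mathcal E$ if and only if $Rf\in\mathcal E\cap\mathcal M=\mathrm{Iso}$. The statement about $\mathcal M$ is dual. Condition (P1) is the orthogonality $(0\to T)\perp(F\to1)$, and (P2) is $\mathcal E\cap\mathcal M=\mathrm{Iso}$. ∎

Now assume (H), and let $(\mathcal T,\mathcal F)$ be a conservative pair with counit $\sigma$ and unit $\rho$. Put $\mathcal E=R^{-1}(\mathrm{Iso})$ and $\mathcal M=S^{-1}(\mathrm{Iso})$. Both classes contain the isomorphisms and have the 3-for-2 property. Moreover $\rho_X\in\mathcal E$ and $\sigma_X\in\mathcal M$. By adjunction,
$$\begin{aligned} f\in\mathcal E&\iff \mathcal C(f,F)\text{ is bijective for all }F\in\mathcal F,\\ f\in\mathcal M&\iff \mathcal C(T,f)\text{ is bijective for all }T\in\mathcal T.\end{aligned}\tag{2}$$

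**Lemma 2.2.**

1. *For $T\in\mathcal T$, the injection $A\to A+T$ lies in $\mathcal E$. For $F\in\mathcal F$, the projection $F\times B\to B$ lies in $\mathcal M$.*
2. *If $e$ is an epimorphism and $ge\in\mathcal E$, then $e,g\in\mathcal E$. If $m$ is a monomorphism and $mg\in\mathcal M$, then $m,g\in\mathcal M$.*

*Proof.* Part 1 follows from (2) and (P1). In part 2, $\mathcal C(e,F)$ is injective because $e$ is epic, and surjective because $\mathcal C(ge,F)$ is. Hence $e\in\mathcal E$, and $g\in\mathcal E$ by 3-for-2. The other statement is dual. ∎

Write $i_1,i_2$ for coproduct injections and $\pi_1,\pi_2$ for product projections.

**Factorization.** Given $f:A\to B$, define
$$w:A+SB\longrightarrow RA\times B \tag{3}$$
by $\pi_1wi_1=\rho_A$, $\pi_2wi_1=f$ and $\pi_2wi_2=\sigma_B$, with $\pi_1wi_2$ the unique morphism $SB\to RA$. Write $w=me$ with $e$ epic and $m$ monic.

Since $\pi_1mei_1=\rho_A$ and $i_1$ lie in $\mathcal E$, so does $(\pi_1m)e$. By Lemma 2.2, $e\in\mathcal E$. Dually, $\pi_2mei_2=\sigma_B$ and $\pi_2$ lie in $\mathcal M$, so $m(ei_2)\in\mathcal M$ and hence $m\in\mathcal M$. Thus
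$$f=(\pi_2m)(ei_1),\qquad ei_1\in\mathcal E,\quad \pi_2m\in\mathcal M.$$

**Orthogonality.** Let $f:A\to B$ lie in $\mathcal E$ and $g:X\to Y$ in $\mathcal M$. Let $u:A\to X$ and $v:B\to Y$ satisfy $gu=vf$. By (2) there is a unique $t:SB\to X$ with $gt=v\sigma_B$. Put
$$h=[f,\sigma_B]:A+SB\to B,\qquad s=[u,t]:A+SB\to X.$$
Then $gs=vh$. Also $h\in\mathcal E$, because $hi_1=f$ and $i_1$ lie in $\mathcal E$.

We first show that $h$ is epic. Write $h=me$ with $e$ epic and $m$ monic. Lemma 2.2 gives $m\in\mathcal E$. It also gives $m\in\mathcal M$, because $m(ei_2)=\sigma_B$. So $m$ is invertible by (P2), and $h$ is epic.

If $d:B\to X$ satisfies $df=u$ and $gd=v$, then $d\sigma_B=t$ by uniqueness of $t$. Hence $dh=s$, so there is at most one such $d$.

For existence, factor $\langle h,s\rangle:A+SB\to B\times X$ as an epimorphism $e':A+SB\to I$ followed by a monomorphism $\langle q,p\rangle:I\to B\times X$. From $qe'=h$ we get $q\in\mathcal E$. From $gs=vh$ we get $gp=vq$.

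We claim that $q\in\mathcal M$. Let $T\in\mathcal T$. The map $\mathcal C(T,q)$ is surjective, because $\sigma_B=qe'i_2$. If $a,b:T\to I$ satisfy $qa=qb$, then $gpa=gpb$. Since $g\in\mathcal M$, this gives $pa=pb$, and therefore $a=b$. This proves the claim.

By (P2), $q$ is invertible. The morphism $d=pq^{-1}$ satisfies $gd=v$ and $dh=s$, and hence $df=u$.

So $(\mathcal E,\mathcal M)$ is a factorization system, and therefore a torsion theory.

**Recovering the pair.** If $X\in\mathcal F$, then $(X\to1)\in\mathcal M$ by (P1) and (2). Conversely, suppose $(X\to1)\in\mathcal M$. Since also $(RX\to1)\in\mathcal M$, we get $\rho_X\in\mathcal M\cap\mathcal E$. Thus $\rho_X$ is invertible and $X\in\mathcal F$. The argument for $\mathcal T$ is dual. Together with Lemma 2.1, this proves Theorem A. ∎

## 3. Normal torsion theories

**Proof of Theorem B.** In a standard torsion theory, the two maps of each sequence $T\to X\to F$ are a coreflection and a reflection, and (P1) holds. Every morphism $f:X\to X'$ extends uniquely to a morphism of these sequences, with outer components $Sf$ and $Rf$. Hence (P2) is exactly the short five lemma for these sequences, and Theorem A applies. The resulting torsion theory is normal, since its sequences (1) are the given ones. Conversely, the pair of a normal torsion theory is standard by definition. ∎

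**Example 3.1.** Consider the pointed variety of commutative semigroups with an absorbing zero. Its short exact sequences are the sequences $I\to X\to X/I$, where $I$ is an ideal and $X/I$ collapses $I$ to zero. The short five lemma holds, since a map inducing bijections $I\to I'$ and $X\setminus I\to X'\setminus I'$ is bijective. Neither this category nor its dual is homological: product projections need not be normal epimorphisms, and diagonals need not be normal monomorphisms.

The nilpotent elements of any $X$ form an ideal, and the quotient has no nonzero nilpotents. This gives a standard torsion theory and hence, by Theorem B, a normal torsion theory.

Take $A=\{0,a\}$ with $a^2=a$, and $B=\{0,n\}$ with $n^2=0$. By (3), the factorization of the zero map $A\to B$ passes through the three-element semigroup $\{(0,0),(a,0),(0,n)\}$. But both
$$RA\times_{RB}B=A\times B\qquad\text{and}\qquad A+_{SA}SB=A+B=\{0,a,n,an\}$$
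have four elements. So neither the pullback construction of [RT] nor its dual produces this system.

**Example 3.2.** The short five condition cannot be omitted. In commutative monoids, the sequences $M^\times\to M\to M/M^\times$ form a standard torsion theory. Let $G$ be a nontrivial abelian group and $z$ an adjoined absorbing element. The multiplication map $G\times\{1,z\}\to G\cup\{z\}$ is inverted by $S$ and $R$ but is not injective. So this standard torsion theory comes from no torsion theory.

**Proof of Theorem C.** We adapt the usual argument by closure under extensions; compare [CDT, JT]. By Lemma 2.1, $Y\in\mathcal F$ if and only if all morphisms from objects of $\mathcal T$ to $Y$ vanish, and dually for $\mathcal T$. As in [RT, 4.5], this gives:

* **(i)** If $g:Y\to Z$ has $Z\in\mathcal F$ and $\ker g\in\mathcal F$, then $Y\in\mathcal F$.

Since $\ker(gq)$ is the pullback of $\ker g$ along $q$, condition (b) gives:

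* **(ii)** If $q:X\to Y$ is a normal epimorphism and $g:Y\to Z$ is arbitrary, then $\ker(gq)\to\ker g$ is a normal epimorphism with kernel $\ker q$.

*Part 1.* Necessity is clear. Suppose that all coreflections are normal monomorphisms. Let $q:X\to QX$ be the cokernel of $\sigma_X$, and let $P\to X$ be the pullback of $\sigma_{QX}$ along $q$. By (ii), the sequence $SX\to P\to SQX$ is short exact. Every morphism from $P$ to an object of $\mathcal F$ is therefore zero, so $P\in\mathcal T$.

Consequently $P\to X$ factors through $\sigma_X$, and the epimorphism $P\to SQX$ is zero. Hence $SQX=0$, that is, $QX\in\mathcal F$. So $q$ is the reflection of $X$, and (1) is short exact.

*Part 2.* We first show that each $\rho_X$ is a normal epimorphism. Let $q:X\to Y$ be the cokernel of $KX\to X$, and write $\rho_X=gq$. By (ii), the zero map $KX\to\ker g$ is epic, so $\ker g=0$. By (i), $Y\in\mathcal F$. Every morphism from $X$ into $\mathcal F$ kills $KX$, so $q$ is a reflection, as required.

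By (a), $K^2X\to X$ is a normal monomorphism. Let $q':X\to Y'$ be its cokernel, and write $\rho_X=g'q'$. By (ii) and the previous paragraph,
$$\ker g'\cong KX/K^2X\cong RKX\in\mathcal F.$$
So $Y'\in\mathcal F$ by (i). Thus $q'$ factors through $\rho_X$ and kills $KX$. The epimorphism $KX\to\ker g'$ is therefore zero. Hence $RKX=0$ and $KX\in\mathcal T$. It follows that $\sigma_X$ is the kernel of the normal epimorphism $\rho_X$. ∎

The hypotheses of the bijection stated in [RT] imply (a) and (b). In a homological category, regular epimorphisms are normal and pullback stable, which gives (b). For (a), let $N\to L\to X$ be normal monomorphisms. Factor their composite as $N\to I\to X$, where $N\to I$ has zero cokernel and $I\to X$ is a normal monomorphism. The map $I\to X/L$ kills $N$, so it is zero and $I\subseteq L$. Likewise $I\to L/N$ is zero. Thus $N=I$ is normal in $X$.

## 4. Additive counterexamples

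Fix a field $k$ and an ordinal $\lambda\ge1$. Consider functors $X$ from the ordered set $[0,\lambda]$ to $k$-vector spaces, with transition maps $x_{ij}:X_i\to X_j$. For $j<\lambda$ put
$$B_j=B_jX=\sum_{i<j}\operatorname{im}x_{ij},\qquad Z_j=Z_jX=\ker x_{j\lambda}.$$
Natural transformations preserve these subspaces. A **marking** of $X$ is a family of subspaces $(D_j)_{j<\lambda}$ such that
$$B_j\cap Z_j\subseteq D_j\subseteq Z_j. \tag{4}$$
Let $\mathcal D_\lambda$ be the category of marked functors, with the natural transformations that preserve markings.

### The category $\mathcal D_\lambda$

This category is additive, with pointwise direct sums. Condition (4) is equivalent to the implications
$$x_{i\lambda}v=0\ \Rightarrow\ x_{ij}v\in D_j\quad(i<j<\lambda),\qquad v\in D_j\ \Rightarrow\ x_{j\lambda}v=0.$$
So $\mathcal D_\lambda$ is the category of models of a finitary many-sorted universal Horn theory. It is therefore locally finitely presentable [AR, Ch. 5], and in particular complete and cocomplete.

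Let $Y$ be a subfunctor of a marked functor $X$. Give $Y$ the *induced marking* $Y_j\cap D_j$. Give $X/Y$ the *quotient marking*, defined as the sum of the image of $D_j$ and $B_j(X/Y)\cap Z_j(X/Y)$. Both satisfy (4).

Kernels and intersections of such subobjects are computed pointwise, with the induced marking. Cokernels are computed pointwise, with the quotient marking. This last assertion holds because every natural transformation into a marked functor sends $B_j\cap Z_j$ into the marking.

It follows that the normal monomorphisms are exactly the inclusions of subfunctors with the induced marking, up to isomorphism. In particular they compose. A morphism $f:X\to X'$ factors through $X/\ker f$ as a normal epimorphism followed by a monomorphism. It also factors through its pointwise image as an epimorphism followed by a normal monomorphism. In particular (H) holds.

### The torsion theory

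Define
$$\mathcal T=\{X: D_j=X_j\text{ for all }j<\lambda\},\qquad \mathcal F=\{X: X_\lambda=0\text{ and }D_j=0\text{ for all }j<\lambda\}.$$

**Proposition 4.1.** *The pair $(\mathcal T,\mathcal F)$ is conservative, and its torsion theory satisfies (N0).*

*Proof.* Every morphism from $\mathcal T$ to $\mathcal F$ is zero, so (P1) holds. For $j<\lambda$ put
$$(SX)_j=D_j,\qquad (NX)_j=B_j+D_j,$$
and put $(SX)_\lambda=(NX)_\lambda=X_\lambda$. These are subfunctors of $X$, since for $i<j<\lambda$ we have $x_{ij}X_i\subseteq B_j$ and
$$x_{ij}D_i\subseteq B_j\cap Z_j\subseteq D_j. \tag{5}$$
Give them the induced markings.

Then $SX\in\mathcal T$, and every morphism from an object of $\mathcal T$ to $X$ lands in $SX$. So $SX\to X$ is a coreflection, and it is a normal monomorphism.

In $RX=X/NX$, the $\lambda$-component and all transition maps with $i<j$ vanish. The quotient marking is zero, so $RX\in\mathcal F$. For $F\in\mathcal F$ we have $Z_jF=F_j$, so (4) forces $B_jF=0$. Every morphism $X\to F$ therefore kills $NX$. Hence the normal epimorphism $X\to RX$ is a reflection, and $KX=NX$.

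It remains to prove (P2). Let $f:X\to X'$ be inverted by $S$ and $R$. Then $f_\lambda$ is bijective, and for each $j<\lambda$ so are the induced maps
$$D_j\to D'_j,\qquad X_j/(B_j+D_j)\to X'_j/(B'_j+D'_j).$$
We show by transfinite induction on $j<\lambda$ that $f_j$ is bijective. Put
$$L_j=x_{j\lambda}(B_j)=\sum_{i<j}\operatorname{im}x_{i\lambda}\subseteq X_\lambda.$$
Since $f_\lambda$ is injective and $f_i$ is surjective for $i<j$, the map $L_j\to L'_j$ is bijective. By (4),
$$(B_j+D_j)\cap Z_j=(B_j\cap Z_j)+D_j=D_j.$$
So there is a natural exact sequence of vector spaces
$$0\to D_j\to B_j+D_j\xrightarrow{\ x_{j\lambda}\ }L_j\to0.$$
By the five lemma, $B_j+D_j\to B'_j+D'_j$ is bijective. By the five lemma again, so is $f_j$. Finally $f_j(D_j)=D'_j$, so the inverse of $f$ preserves markings. ∎

**Proposition 4.2.** *This torsion theory has length $\lambda$. If $\lambda\ge2$, it has colength $2$.*

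*Proof.* Each $K^\alpha X$ is a subfunctor of $X$ containing $SX$, with marking $(D_j)$. We claim that $(K^\alpha X)_j=D_j$ whenever $j<\alpha\le\lambda$. The limit step is immediate. Suppose the claim holds for some $\alpha<\lambda$, and let $j\le\alpha$. By (5),
$$(K^{\alpha+1}X)_j=\sum_{i<j}x_{ij}D_i+D_j=D_j.$$
This proves the claim, and so $K^\lambda X=SX\in\mathcal T$.

Let $W$ be the constant functor with value $k$, identity transition maps and zero marking. By induction on $\alpha\le\lambda$, the formula for $K$ gives
$$(K^\alpha W)_j=\begin{cases}0,&j<\alpha,\\ k,&\alpha\le j\le\lambda.\end{cases}$$
For $\alpha<\lambda$ this object is not in $\mathcal T$. So the length is exactly $\lambda$.

For $QX=X/SX$ we have $(QX)_\lambda=0$, so its quotient marking is $B_j(QX)$. Hence $Q^2X=X/NX=RX\in\mathcal F$. If $\lambda\ge2$, the marking of $QW$ at $j=1$ is $k$, so $QW\notin\mathcal F$. ∎

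This proves Theorem D(1).

Now let $\mathcal C_\lambda\subseteq\mathcal D_\lambda$ be the full subcategory of objects with zero marking. It is the additive quasivariety of functors satisfying
$$x_{i\lambda}v=0\ \Rightarrow\ x_{ij}v=0\qquad(i<j<\lambda).$$
As a quasivariety it is complete, cocomplete and regular. Being additive, it is protomodular, and hence homological [BB].

**Proposition 4.3.** *The pair $(\mathcal T\cap\mathcal C_\lambda,\mathcal F\cap\mathcal C_\lambda)$ defines a torsion theory on $\mathcal C_\lambda$ of length $\lambda$ and colength $1$.*

*Proof.* The functors $S$ and $R$ preserve $\mathcal C_\lambda$. So the restricted pair is conservative, and Theorem A applies. Kernels and intersections are computed as before, and $W\in\mathcal C_\lambda$. So the length is $\lambda$.

Suppose that $f:X\to Y$ in $\mathcal C_\lambda$ kills $SX$. Then $f_\lambda=0$, so $f_j(B_jX)\subseteq B_jY\cap Z_jY=0$. Thus $f$ kills $NX$. Hence the cokernel of $\sigma_X$ in $\mathcal C_\lambda$ is $\rho_X$. Since $W\notin\mathcal F$, the colength is $1$. ∎

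This proves Theorem D(2).

**The smallest case.** The category $\mathcal C_2$ consists of the diagrams of vector spaces
$$X_0\xrightarrow{a}X_1\xrightarrow{b}X_2\qquad\text{with }\ker(ba)=\ker a.$$
A morphism lies in $\mathcal E$ when it induces bijections on $X_0$ and on $\operatorname{coker}a$. It lies in $\mathcal M$ when it is bijective on $X_2$. The reflection of $(k=k=k)$ is $(k\to0\to0)$. Its kernel $(0\to k=k)$ has the nonzero reflection $(0\to k\to0)$, so it is not torsion.

Length $0$ means $\mathcal T=\mathcal C$, and colength $0$ means $\mathcal F=\mathcal C$. Apart from these trivial cases, all ordinal values occur.

**Corollary 4.4.** *Every pair $(\alpha,\beta)$ of nonzero ordinals is the (length, colength) of a torsion theory on a complete and cocomplete additive category. It is realized by one satisfying (N0) if and only if $\alpha=\beta=1$ or $\alpha,\beta\ge2$.*

*Proof.* Passing to the opposite category exchanges length and colength. On a product of two categories, each invariant is the maximum of its values on the factors. So $\mathcal C_\alpha\times\mathcal C_\beta^{\mathrm{op}}$ realizes $(\alpha,\beta)$.

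For $\alpha,\beta\ge2$, the category $\mathcal D_\alpha\times\mathcal D_\beta^{\mathrm{op}}$ realizes $(\alpha,\beta)$ with (N0). The usual torsion theory of abelian groups realizes $(1,1)$. Finally, under (N0), length at most $1$ is equivalent to normality, and dually so is colength at most $1$. ∎

## 5. A counterexample in a semi-abelian variety

By Theorem C there is no counterexample in an abelian category. We now show that Barr exactness without additivity does not force normality.

Fix $\lambda\ge2$. Let $U=\mathbb F_2^{[0,\lambda]}$, with unit vectors $e_i$. Equip this abelian group with the operations
$$p_i(u)=u_ie_i\quad(i\le\lambda),\qquad m_{ijk}(u,v)=u_iv_je_k\quad(i<j\le\lambda,\ \ i<k\le\lambda).$$
Let $\mathcal V_\lambda$ be the variety generated by $U$. It is a variety of $\Omega$-groups, so it is semi-abelian [JMT, BB] and satisfies (H). For $\lambda=2$, the algebra $U$ has eight elements and finitely many operations.

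The following identities hold in $U$, and hence throughout $\mathcal V_\lambda$.

* **(V1)** The $p_i$ are additive, pairwise orthogonal idempotents. The $m_{ijk}$ are biadditive, and $m_{ijk}(u,v)=p_k\,m_{ijk}(p_iu,p_jv)$.
* **(V2)** $m_{ilk}(u,m_{ijl}(u,v))=m_{ijk}(u,v)$ whenever $i<j,k,l$.
* **(V3)** For fixed $k$, all operators $m_{ikk}(u,-)$ with $i<k$ commute with one another.

Identity (V2) uses $u_i^2=u_i$. Its case $j=l=k$ shows that the operators in (V3) are idempotent.

For $X\in\mathcal V_\lambda$ put $X_i=p_iX$. For $k<\lambda$, let $N_k\subseteq X_k$ be the subgroup generated by all values of the operations $m_{ijk}$ with last index $k$; in particular $N_0=0$. Taking $l=k$ and $l=\lambda$ in (V2) gives two descriptions of this subgroup:
$$N_k=\sum_{i<k}\ \sum_{u\in X_i}m_{ikk}(u,X_k)=\sum_{i<k}\ \sum_{u\in X_i}m_{i\lambda k}(u,X_\lambda). \tag{6}$$

Define two subvarieties
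$$\mathcal T=\{X:p_\lambda=\mathrm{id}\},\qquad\mathcal F=\{X:p_\lambda=0\}.$$

**Proposition 5.1.** *The pair $(\mathcal T,\mathcal F)$ is conservative, and its torsion theory has length $\lambda$.*

*Proof.* Homomorphisms commute with $p_\lambda$, so (P1) holds.

*The coreflection and the reflection.* The first index of each $m_{ijk}$ is less than $\lambda$. So by (V1), all these operations vanish on $X_\lambda\times X_\lambda$. Hence $SX=X_\lambda$ is a subalgebra, and its inclusion is a coreflection into $\mathcal T$.

The subgroup
$$NX=X_\lambda\oplus\bigoplus_{k<\lambda}N_k$$
is stable under every $p_i$ and contains every value of every $m_{ijk}$. It is therefore an ideal, and $X/NX\in\mathcal F$. A homomorphism from $X$ into an object of $\mathcal F$ kills $X_\lambda$. By the second description in (6), it also kills each $N_k$. So $RX=X/NX$ is the reflection and $KX=NX$. Note that $p_k(RX)\cong X_k/N_k$ naturally, for $k<\lambda$.

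*Condition (P2).* Let $f:X\to X'$ be inverted by $S$ and $R$. Then $f$ induces bijections $X_\lambda\to X'_\lambda$ and $X_k/N_k\to X'_k/N'_k$ for $k<\lambda$.

First we show that $f$ is injective on each $N_k$. Let $x\in N_k$ satisfy $f(x)=0$. For $i<k$ and $u\in X$, the element $m_{ik\lambda}(u,x)$ lies in $X_\lambda\cap\ker f=0$. By (V2),
$$m_{ikk}(u,x)=m_{i\lambda k}(u,m_{ik\lambda}(u,x))=0. \tag{7}$$
By (6) we can write $x=t_1(y_1)+\dots+t_n(y_n)$, where each $t_r$ is an operator $m_{ikk}(u,-)$. The $t_r$ are commuting idempotents, so $\prod_r(1-t_r)$ kills $x$. By (7), the same operator fixes $x$. Hence $x=0$.

Next we show by transfinite induction on $k<\lambda$ that $N_k\to N'_k$ and $X_k\to X'_k$ are bijective. By (6), $N'_k$ is generated by the elements $m_{i\lambda k}(u',v')$ with $i<k$, $u'\in X'_i$ and $v'\in X'_\lambda$. Both $u'$ and $v'$ have preimages under $f$, the former by the induction hypothesis. So $N_k\to N'_k$ is surjective, and hence bijective. The five lemma then shows that $X_k\to X'_k$ is bijective.

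It follows that $NX\to NX'$ is bijective. Since $X/NX\to X'/NX'$ is bijective too, $f$ is an isomorphism. Thus the pair is conservative, and Theorem A gives a torsion theory.

*The length.* By (6), if an algebra $Y$ has $p_iY=0$ for all $i<k$, where $k<\lambda$, then $p_k(KY)=0$. By induction, $p_k(K^\alpha X)=0$ whenever $k<\alpha\le\lambda$. Since $K^\lambda X\subseteq KX\subseteq\bigoplus_{k\le\lambda}X_k$, we get $K^\lambda X\subseteq X_\lambda$. Hence $K^\lambda X\in\mathcal T$.

In $U$ we have $e_k=m_{\alpha\lambda k}(e_\alpha,e_\lambda)$ whenever $\alpha<k\le\lambda$. Induction now gives
$$K^\alpha U=\operatorname{span}\{e_k:\alpha\le k\le\lambda\}\qquad(1\le\alpha\le\lambda).$$
For $\alpha<\lambda$, the algebra $K^\alpha U$ contains $e_\alpha$, so it is not in $\mathcal T$. The length is exactly $\lambda$. ∎

This completes the proof of Theorem D.

## References

* **[AR]** J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
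* **[BB]** F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
* **[CDT]** M. M. Clementino, D. Dikranjan and W. Tholen, Torsion theories and radicals in normal categories, *J. Algebra* 305 (2006).
* **[CHK]** C. Cassidy, M. Hébert and G. M. Kelly, Reflective subcategories, localizations and factorization systems, *J. Austral. Math. Soc. Ser. A* 38 (1985), 287–329.
* **[EG]** T. Everaert and M. Gran, Monotone-light factorisation systems and torsion theories, arXiv:1401.1484.
* **[FL]** D. Fiorenza and F. Loregian, $t$-structures are normal torsion theories, arXiv:1408.7003.
* **[GYZ]** Y. Gao, Y.-X. Yang and P. Zhang, Orthogonal model structures, arXiv:2609.39317.
* **[JMT]** G. Janelidze, L. Márki and W. Tholen, Semi-abelian categories, *J. Pure Appl. Algebra* 168 (2002), 367–386.
* **[JT]** G. Janelidze and W. Tholen, Characterization of torsion theories in general categories, *Contemp. Math.* 431 (2007).
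* **[LV]** F. Loregian and S. Virili, Factorization systems on (stable) derivators, arXiv:1705.08565.
* **[MM]** S. Mantovani and M. Messora, Pretorsion theories in prenormal categories, arXiv:2510.07040.
* **[RT]** J. Rosický and W. Tholen, Factorization, fibration and torsion, *J. Homotopy Relat. Struct.* 2 (2007), 295–314; arXiv:0801.0063.
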